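\documentclass{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\BRT}{\mathsf{BRT}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Qsf}{\mathsf{Q}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\converge}{{\downarrow}}
\newcommand{\diverge}{{\uparrow}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.}\ }

\newtheorem*{statement}{Statement}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{repmain}{Theorem \ref{thm:main}}
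\newtheorem*{replow}{Theorem \ref{thm:low}}

\title{Bounded Ramsey's theorem for triples\\ and the shift graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Patey and Shafer proved that bounded Ramsey's theorem for triples ($\BRT^3_2$) can be solved neither by one application of $\RT^2$ nor by a fixed number of applications of $\RT^2_2$. We obtain both results from a single short argument. It separates the statements over $\omega$-models, which answers their question. We also give a short proof of their weakly low basis theorem for $\BRT^3_2$.
\end{abstract}

\section{Introduction}

In this article, we simplify the comparison between Ramsey's theorem for pairs and a restriction of Ramsey's theorem for triples. Let $[X]^n$ be the set of $n$-element subsets of $X$, which we identify with increasing tuples. A set $H$ is \emph{homogeneous for color $i$} with respect to $f : [\NN]^n \to k$ if $f$ takes only the value $i$ on $[H]^n$. The statement $\RT^n_k$ asserts that each such $f$ has an infinite homogeneous set, and $\RT^2$ stands for $\forall k\, \RT^2_k$.

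\begin{statement}[Bounded Ramsey's theorem]
$\BRT^n_{2,\ell}$ asserts that if no $\ell$-element set is homogeneous for color~1 with respect to $f : [\NN]^n \to 2$, then some infinite set is homogeneous for color~0. We abbreviate $\forall \ell\, \BRT^n_{2,\ell}$ as $\BRT^n_2$.
\end{statement}

Following Frittaion, these statements were investigated by Sold\`a~\cite{solda}, who proved cone avoidance for $\BRT^3_2$, and by Le Hou\'erou and Patey~\cite{lhp}, who treated the case of pairs. Patey and Shafer~\cite{ps} then compared $\BRT^3_2$ with $\RT^2_2$ in detail. They found that $\BRT^3_2$ is the harder problem when the number of applications is limited, even though the usual basis theorems do not tell the two apart.

\subsection{Reductions and $\omega$-models}

We regard each statement as a problem, whose instances are the colorings and whose solutions are the infinite homogeneous sets. A \emph{Turing ideal} is a non-empty family of sets closed under join and downward under $\leq_T$. These families are the $\omega$-models of $\RCA_0$ (see Simpson~\cite{sosoa}). An ideal \emph{satisfies} a problem if it contains a solution to each instance that it contains.

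We consider three ways of reducing a problem $\Psf$ to a problem $\Qsf$.
\begin{itemize}
\item $\Psf \leq_c \Qsf$ if each $\Psf$-instance $X$ computes a $\Qsf$-instance such that, for each solution $Y$ to the latter, $X \oplus Y$ computes a solution to $X$.
\item $\Psf \leq^k_\omega \Qsf$ if Player~2 can always win the following game of Hirschfeldt and Jockusch~\cite{hj} with at most $k$ requests. Player~1 opens with a $\Psf$-instance $X$. Player~2 requests solutions to $\Qsf$-instances one at a time, Player~1 supplies them, and Player~2 wins by producing a solution to $X$. Each set produced by Player~2 must be computable from the join of the sets played so far by Player~1.
\item $\Psf \leq_\omega \Qsf$ if each Turing ideal satisfying $\Qsf$ satisfies $\Psf$.
\end{itemize}

\subsection{Main contributions}

\emph{Separation from Ramsey's theorem for pairs}. Our main theorem contains the two separations of Patey and Shafer~\cite[Theorems 1.7 and 1.8]{ps}. It also answers negatively their question whether $\BRT^3_2 \leq_\omega \RT^2_2$.

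\begin{theorem}\label{thm:main}
$\BRT^3_{2,4} \not\leq_\omega \RT^2$. In particular, $\BRT^3_{2,4} \not\leq_c \RT^2$, and $\BRT^3_{2,4} \not\leq^k_\omega \RT^2_2$ for all $k$.
\end{theorem}

In~\cite{ps}, the two separations have different proofs. For $\leq^k_\omega$, hyperimmune functions are attached to the vertices of a finite triangle-free graph. A theorem of Patey~\cite{thesis} bounds the number of hyperimmunities lost in $k$ applications of $\RT^2_2$, and Erd\H{o}s's superlinear lower bound on the Ramsey numbers $R(3,\ell)$ provides a graph in which two adjacent vertices keep theirs. For $\leq_c$, a graph is built by diagonalizing against trees of forcing conditions over a low Scott ideal.

We keep the idea of attaching hyperimmune functions to vertices~\cite[Proposition 4.3]{ps}, but apply it to one infinite graph: the shift graph of Erd\H{o}s and Hajnal~\cite{eh}, in which $\{a,b\}$ is adjacent to $\{b,c\}$ whenever $a<b<c$. When its vertices are split into two parts, one part contains a copy of the whole graph, by Ramsey's theorem. An application of $\RT^2_2$ therefore leaves us where we started. This removes the counting, the bound on Ramsey numbers and the entire second construction. The proof relies only on compactness, Ramsey's theorem, the limit lemma and the computably dominated basis theorem.

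\bigskip

\emph{Upper bound}. Write $P \gg A$ if $P$ is of PA degree over $A$, that is, if $P$ computes a path through each infinite $A$-computable binary tree. A problem admits a \emph{weakly low basis} if, whenever $P \gg Z'$, each $Z$-computable instance has a solution $H$ with $(H \oplus Z)' \leq_T P$. Independently of Theorem~\ref{thm:main}, we reprove~\cite[Theorem 1.6]{ps}.

\begin{theorem}[Patey and Shafer]\label{thm:low}
The problem $\BRT^3_2$ has a weakly low basis.
\end{theorem}

The original argument applies cohesiveness, then a forcing with trees of Mathias conditions, and then a forcing with ordinal ranks. We use one notion of forcing, with neither trees nor ranks. Our proof also avoids a step of the original which fails as stated (see Remark~\ref{rem:limit}). We do not treat constant-bound trace avoidance, which is derived in~\cite{ps} from earlier results on the Erd\H{o}s--Moser theorem.

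\section{Preserving infinitely many hyperimmunities}

This section contains the whole proof of the separation.

\begin{repmain}
$\BRT^3_{2,4} \not\leq_\omega \RT^2$. In particular, $\BRT^3_{2,4} \not\leq_c \RT^2$, and $\BRT^3_{2,4} \not\leq^k_\omega \RT^2_2$ for all $k$.
\end{repmain}

Call $h : \NN \to \NN$ \emph{$Z$-hyperimmune} if for each total $Z$-computable function $p$, there is an $n$ with $p(n) < h(n)$. We define a coloring $f$ and a class $\Wc$ of oracles computing no solution to $f$, and then show that $\RT^2_2$ can be solved without leaving $\Wc$.

\subsection{An instance of $\BRT^3_{2,4}$}

We first build a $\emptyset'$-computable function $g : \NN \to [\NN]^2$ by finite extensions, with one step for each $v \in [\NN]^2$ and $e \in \NN$. Suppose that $g$ is defined exactly on $[0,n)$ when this step begins. Let $m = \max(n, \Phi_e(n))$ if $\Phi_e(n)\converge$, and let $m = n$ otherwise. Give $g$ the value $v$ on $[n,m]$.

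Since $g$ takes each value infinitely often, the functions
\[
h_v(n) = \min \{ x \geq n : g(x) \neq v \} \qquad (v \in [\NN]^2)
\]
are total. They are $\emptyset$-hyperimmune, because $h_v(n) > m$ at the step above.

By the limit lemma, $g$ is the pointwise limit of uniformly computable functions $g_s : \NN \to [\NN]^2$. For $x<y<s$, define $f(x,y,s) \in \{0,1\}$ by
\[
f(x,y,s) = 1 \iff \max g_s(x) = \min g_s(y).
\]
If $x<y<z<s$ formed a homogeneous set for color~1, we would have
\[
\min g_s(y) = \max g_s(x) = \min g_s(z) = \max g_s(y),
\]
which is absurd. So $f$ is a computable instance of $\BRT^3_{2,4}$.

\begin{definition}
Let $\Wc$ be the class of all sets $Z$ for which there is an infinite $I \subseteq \NN$ such that $h_v$ is $Z$-hyperimmune for all $v \in [I]^2$.
\end{definition}

Taking $I = \NN$ shows that $\emptyset \in \Wc$.

\begin{lemma}\label{lem:negative}
No $Z \in \Wc$ computes a solution to $f$.
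\end{lemma}
\begin{proof}
Let $I$ witness that $Z \in \Wc$, let $H \leq_T Z$ be infinite, and let $p(n) = \min \{x \in H : x \geq n\}$. For each $v \in [I]^2$, some $n$ satisfies $n \leq p(n) < h_v(n)$, and then $g(p(n)) = v$. The same holds for every tail of $H$, so $g$ takes each value in $[I]^2$ infinitely often on $H$.

Pick $a<b<c$ in $I$, and then $x<y$ in $H$ with $g(x) = \{a,b\}$ and $g(y) = \{b,c\}$. For all large $s \in H$, we have $f(x,y,s) = 1$.
\end{proof}

\subsection{$\RT^2_2$ preserves $\Wc$}

The next lemma is a countable form of Patey's theorem on preserving some among finitely many hyperimmunities~\cite{weakness,thesis}. It is proved by the same disjunctive method, which goes back to Seetapun~\cite{seetapun} and to Cholak, Jockusch and Slaman~\cite{cjs}. Our conditions combine the stems of~\cite[Section 5]{ps} with the reservoirs of~\cite[Section 4.2]{ps}.

\begin{lemma}\label{lem:two}
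Fix a $Z$-computable coloring $c : [\NN]^2 \to 2$ and countably many $Z$-hyperimmune functions. There are infinite $c$-homogeneous sets $H_0, H_1$ such that each of these functions is $(H_i \oplus Z)$-hyperimmune for at least one $i<2$.
\end{lemma}
\begin{proof}
An infinite set $G$ is \emph{limit homogeneous for $i$} if for each $x \in G$, we have $c(x,y) = i$ for almost all $y \in G$. In that case $G \oplus Z$ computes an infinite homogeneous set, by greedy selection. So it is enough to find limit homogeneous sets $G_0, G_1$ in place of $H_0, H_1$.

Call $X$ \emph{tame} if each total $(X \oplus Z)$-computable function is bounded everywhere by a $Z$-computable one. Every $Z$-hyperimmune function is then $(X \oplus Z)$-hyperimmune. By the computably dominated basis theorem of Jockusch and Soare~\cite{js}, if $X$ is tame, then each non-empty $\Pi^0_1(X \oplus Z)$ subclass of $2^\NN$ has a member $d$ such that $d \oplus X$ is tame.

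If some infinite tame set is limit homogeneous, it serves as both $G_0$ and $G_1$. Assume that there is no such set.

\step{Notion of forcing}
A condition is a triple $(F_0,F_1,X)$ such that
\begin{itemize}
\item[(1)] $F_0$ and $F_1$ are finite, $X$ is infinite and tame, and $F_0 \cup F_1 < X$;
\item[(2)] $c(x,y) = i$ whenever $i<2$, $x \in F_i$ and $y \in X$.
\end{itemize}
An extension adds elements of $X$ to the sets $F_i$ and shrinks $X$. A decreasing sequence of conditions determines two sets $G_i = \bigcup F_i$. By (2), if $G_i$ is infinite, then it is limit homogeneous for $i$.

\step{Forcing infinity}
Fix a condition and $i<2$. As $X$ is not limit homogeneous for $1-i$, there is an $x \in X$ such that $Y = \{y \in X : y > x,\ c(x,y) = i\}$ is infinite. Adding $x$ to $F_i$ and replacing $X$ by $Y$ gives an extension.

\step{Preserving hyperimmunities}
For each of the given functions $h$ and all $e_0,e_1 \in \NN$, consider the requirement
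\[
\Rc_{h,e_0,e_1} : \quad \exists i<2\ \exists n\ \bigl( \Phi_{e_i}^{G_i \oplus Z}(n)\diverge \ \text{ or } \ \Phi_{e_i}^{G_i \oplus Z}(n)\converge < h(n) \bigr).
\]
We show that each condition $(F_0,F_1,X)$ has an extension forcing it. Let $\Cc_{n,t}$ be the class of all $d \in 2^\NN$ for which there are no $i<2$ and finite $E \subseteq X \cap d^{-1}(i)$ with
\begin{equation}\label{eq:conv}
\Phi_{e_i}^{(F_i \cup E) \oplus Z}(n)\converge \leq t. \tag{$*$}
\end{equation}
These classes are uniformly $\Pi^0_1(X \oplus Z)$, and they decrease as $t$ grows.

\begin{itemize}
\item Case 1: for some $n$, all the classes $\Cc_{n,t}$ are non-empty. By compactness, $\bigcap_t \Cc_{n,t}$ is a non-empty $\Pi^0_1(X \oplus Z)$ class. Choose a member $d$ with $d \oplus X$ tame, and an $i$ such that $Y = X \cap d^{-1}(i)$ is infinite. Then $(F_0,F_1,Y)$ forces $\Phi_{e_i}^{G_i \oplus Z}(n)\diverge$.

\item Case 2: for each $n$, some $\Cc_{n,t}$ is empty. Emptiness is a $\Sigma^0_1(X \oplus Z)$ property, so there is a function $p \leq_T X \oplus Z$ with $\Cc_{n,p(n)} = \emptyset$ for all $n$. Since $X$ is tame, we can fix $n$ with $p(n) < h(n)$.

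By K\"onig's lemma, there is a $d \in 2^\NN$ such that for each $m$, infinitely many $y \in X$ satisfy $c(x,y) = d(x)$ for all $x<m$. As $d \notin \Cc_{n,p(n)}$, some $i<2$ and some finite $E \subseteq X \cap d^{-1}(i)$ satisfy \eqref{eq:conv} with $t = p(n)$. Let $Y$ consist of the $y \in X$ that lie above $E$ and above the use of this computation, and that satisfy $c(x,y) = i$ for all $x \in E$. This set is infinite by the choice of $d$, and tame because $Y \leq_T X \oplus Z$. Adding $E$ to $F_i$ and replacing $X$ by $Y$ forces $\Phi_{e_i}^{G_i \oplus Z}(n)\converge < h(n)$.
\end{itemize}

\step{Construction}
Starting from $(\emptyset,\emptyset,\NN)$, take a decreasing sequence of conditions which makes both sets $G_i$ infinite and meets all the countably many requirements. If one of the functions $h$ were $(G_i \oplus Z)$-hyperimmune for neither $i$, there would be total functions $\Phi_{e_0}^{G_0 \oplus Z} \geq h$ and $\Phi_{e_1}^{G_1 \oplus Z} \geq h$, contrary to $\Rc_{h,e_0,e_1}$.
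\end{proof}

\begin{proposition}\label{prop:preserve}
If $Z \in \Wc$, then each $Z$-computable instance of $\RT^2_2$ has a solution $H$ with $H \oplus Z \in \Wc$.
\end{proposition}
\begin{proof}
Let $I$ witness that $Z \in \Wc$, and let $H_0,H_1$ be given by Lemma~\ref{lem:two} for the functions $h_v$ with $v \in [I]^2$. Color each $v \in [I]^2$ with an $i<2$ such that $h_v$ is $(H_i \oplus Z)$-hyperimmune. By Ramsey's theorem, some infinite $J \subseteq I$ is homogeneous, say for color $i$. Since the definition of $\Wc$ places no restriction on the complexity of the witness, $J$ shows that $H_i \oplus Z \in \Wc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $Z_0 \leq_T Z_1 \leq_T \cdots$ in $\Wc$, starting with $Z_0 = \emptyset$. At step $s = \langle j,e \rangle$, where $j \leq s$, if $\Phi_e^{Z_j}$ is an instance of $\RT^2_2$, let $Z_{s+1} = H \oplus Z_s$ for a solution $H$ given by Proposition~\ref{prop:preserve}. Otherwise, let $Z_{s+1} = Z_s$.

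The Turing ideal $\Ic = \{X : \exists s\ X \leq_T Z_s\}$ satisfies $\RT^2_2$. By merging two colors and inducting on $k$, it satisfies every $\RT^2_k$, and hence $\RT^2$. It contains $f$ but, by Lemma~\ref{lem:negative}, no solution to $f$. Thus $\BRT^3_{2,4} \not\leq_\omega \RT^2$.

Each $f$-computable instance of $\RT^2$ has a solution $Y \in \Ic$, and $f \oplus Y$ computes no solution to $f$. This rules out a computable reduction. In the game, Player~1 opens with $f$ and answers every request inside $\Ic$, so that Player~2 never wins.
\end{proof}

\section{Weakly low basis for $\BRT^3_2$}

We turn to the upper bound.

\begin{replow}
The problem $\BRT^3_2$ has a weakly low basis.
\end{replow}

The idea is to make all pigeonhole choices in advance, by fixing an ultrafilter. Conditions can then be recognized effectively, so we only have to prove that suitable extensions exist. An exhaustive search will find them.

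\subsection{Large sets}

A \emph{Scott ideal} is a Turing ideal $\Sc$ such that each $\Pi^0_1$ formula with parameters in $\Sc$ which holds of some tuple of sets also holds of a tuple from $\Sc$. We use two standard consequences of the work of Scott~\cite{scott} and the low basis theorem~\cite{js} (see also~\cite[Section VIII.2]{sosoa}):
\begin{itemize}
\item[(S1)] For each $Z$, there is a set $C$ with $C' \leq_T Z'$ whose columns $S_0,S_1,\dots$ form a Scott ideal $\Sc$ containing $Z$.
\item[(S2)] If $P \gg A$, then $P \gg Q \gg A$ for some $Q$.
\end{itemize}

Fix $Z$, a set $Q \gg Z'$, and $\Sc$ as in (S1). For a binary string $\sigma$, let $T_\sigma = \{x : \forall n<|\sigma|\ S_n(x) = \sigma(n)\}$. As in Jockusch and Stephan~\cite{jst}, the strings $\sigma$ with $|T_\sigma| \geq |\sigma|$ form an infinite $Z'$-computable tree, so $Q$ computes a path $\alpha$ through it. The sets $T_\sigma$ with $\sigma \prec \alpha$ are nested and infinite. The members of $\Sc$ which include one of them form an ultrafilter $\Uc$ on the Boolean algebra $\Sc$. It has no finite member, and $S_n \in \Uc$ if and only if $\alpha(n) = 1$.

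We code members of $\Sc$ by their column numbers. From these codes, $Q$ decides membership in $\Uc$ and, since $Q \geq_T C'$, all $\Sigma^0_1$ and $\Pi^0_1$ statements. In particular, $Q$ can search for a code of any set computed in a given way from given members of $\Sc$.

The following notion is a variant of the partition regular classes used by Monin and Patey~\cite{mp}.

\begin{definition}
A set $B \subseteq \NN$ is \emph{large} if, whenever $\psi$ is a $\Pi^0_1$ formula with parameters in $\Sc$ and $\psi(B,\vec{D})$ holds for some sets $\vec{D}$, there are $Y \in \Uc$ and $\vec{E}$ in $\Sc$ such that $\psi(Y,\vec{E})$ holds. Otherwise, $B$ is \emph{small}.
\end{definition}

\begin{lemma}\label{lem:ideal}
A member of $\Sc$ is large if and only if it belongs to $\Uc$. The small sets are closed under subsets and finite unions.
\end{lemma}
\begin{proof}
If $B \in \Uc$, take $Y = B$ and use that $\Sc$ is a Scott ideal. If $B \in \Sc$ is large, the formula ``$Y = B$'' shows that $B \in \Uc$.

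Now let $B \subseteq B_0 \cup B_1$, where $\psi_i$ witnesses that $B_i$ is small. The formula
\[
Y \subseteq Y_0 \cup Y_1 \ \wedge\ \psi_0(Y_0,\vec{E}_0) \ \wedge\ \psi_1(Y_1,\vec{E}_1)
\]
can be satisfied with $Y = B$. It cannot be satisfied in $\Sc$ with $Y \in \Uc$, since then some $Y_i$ would belong to $\Uc$. So $B$ is small.
\end{proof}

A \emph{graph} is a subset of $[\NN]^2$. We write $N_\Gamma(x)$ for the neighborhood of $x$ in a graph $\Gamma$, and $N_\Gamma(E)$ for $\bigcup_{x \in E} N_\Gamma(x)$. For a graph $\Delta \in \Sc$, let
\[
L(\Delta) = \{x : N_\Delta(x) \in \Uc\}.
\]
This set is $Q$-computable. The next proposition is proved in Section~\ref{sec:forcing}.

\begin{proposition}\label{prop:independent}
Let $W \in \Sc$, let $A \leq_T Q$ be large, and let $\Gamma \leq_T Q$ belong to a $\Pi^0_1(Z)$ class $\Gc$ of graphs. Suppose that
\begin{itemize}
\item[(a)] $A \cap N_\Gamma(x)$ is small for all $x \in A$;
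\item[(b)] $L(\Delta)$ is small for all $\Delta \in \Gc \cap \Sc$.
\end{itemize}
Then there is an infinite $\Gamma$-independent set $G \subseteq A$ such that $(G \oplus W)' \leq_T Q$ and $G \setminus Y$ is finite for all $Y \in \Uc$.
\end{proposition}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $P \gg Z'$, and let $f$ be a $Z$-computable instance of $\BRT^3_{2,\ell}$. We argue by induction on $\ell$, for all $Z$ at once. If $\ell \leq 3$, then $\NN$ is a solution. Let $\ell \geq 4$, choose $Q$ with $P \gg Q \gg Z'$, and take $\Sc$ and $\Uc$ as above. Let $\Gc$ be the $\Pi^0_1(Z)$ class of all graphs in which no clique of size $\ell-1$ is $f$-homogeneous for color~1.

\step{Case 1}
Suppose that $L(\Delta)$ is large for some $\Delta \in \Gc \cap \Sc$. Apply Proposition~\ref{prop:independent} to $W = \Delta \oplus Z$, $A = L(\Delta)$, the empty graph, and the class containing only the empty graph. Each element of the resulting set $G$ is $\Delta$-adjacent to almost all elements of $G$, so $G \oplus \Delta$ computes an infinite $\Delta$-clique $K$. The restriction of $f$ to $K$, identified with $\NN$, is a $(K \oplus Z)$-computable instance of $\BRT^3_{2,\ell-1}$. As $P \gg Q \geq_T (K \oplus Z)'$, the induction hypothesis gives the required solution.

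\step{Case 2}
Otherwise, $\Gc$ satisfies (b). For $x<y$, let $R_{x,y} = \{z > y : f(x,y,z) = 1\}$, and let $\Gamma$ be the $Q$-computable graph of all pairs $x<y$ with $R_{x,y} \in \Uc$. Call a finite set \emph{solid} if it is a $\Gamma$-clique and is $f$-homogeneous for color~1. No solid set $K$ has size $\ell-1$: adding an element of $\bigcap_{(x,y) \in [K]^2} R_{x,y} \in \Uc$ would give a homogeneous set for color~1 of size $\ell$. Hence $\Gamma \in \Gc$.

For solid $K$, let $A_K = \{y > K : K \cup \{y\} \text{ is solid}\}$. The set $A_\emptyset = \NN$ is large, so we can choose a solid $K$ of maximal size such that $A = A_K$ is large. Note that $A \leq_T Q$. For $x \in A$, the set $Y = (x,\infty) \cap \bigcap_{w \in K} R_{w,x}$ belongs to $\Uc$, and
\[
A \cap N_\Gamma(x) \subseteq A_{K \cup \{x\}} \cup (\NN \setminus Y).
\]
Both sets on the right are small, which proves (a).

Let $G$ be given by Proposition~\ref{prop:independent} with $W = Z$. For $x<y$ in $G$, the complement of $R_{x,y}$ belongs to $\Uc$, so $f(x,y,z) = 0$ for almost all $z \in G$. Greedy selection yields a solution $H \leq_T G \oplus Z$, and $(H \oplus Z)' \leq_T Q \leq_T P$.
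\end{proof}

\begin{remark}\label{rem:limit}
The induction on $\ell$ takes the place of~\cite[Lemma 1.2]{ps}, which asserts that the limit of a stable bounded coloring is again bounded. That lemma fails as stated. Cut $\NN$ into consecutive intervals of lengths $1,2,3,\dots$, and give $x<y<z$ color~1 exactly when the interval containing $x$ contains $y$ but not $z$. If $x<y<z<w$, then $(x,y,z)$ and $(y,z,w)$ cannot both have color~1. So this is a computable stable instance of $\BRT^3_{2,4}$, and yet every interval is homogeneous for color~1 in the limit.
\end{remark}

\subsection{Independent subsets of large sets}\label{sec:forcing}

We control the first jump in the manner of Cholak, Jockusch and Slaman~\cite{cjs}. The device of recording auxiliary graphs in the conditions comes from~\cite[Section 3.2]{ps}. When speaking of neighborhoods and independent sets, we identify a finite list $\vec{\Delta}$ of graphs with its union.

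\begin{proof}[Proof of Proposition~\ref{prop:independent}]
Fix $W$, $A$, $\Gamma$ and $\Gc$.

\step{Notion of forcing}
A condition is a triple $(F,X,\vec{\Delta})$ such that
\begin{itemize}
\item[(1)] $F$ is a finite $\Gamma$-independent subset of $A$;
\item[(2)] $X \in \Uc$ and $F < X$;
\item[(3)] $\vec{\Delta}$ is a finite list of graphs in $\Gc \cap \Sc$.
\end{itemize}
Its extensions are the conditions $(F \cup E, Y, \vec{\Lambda})$ such that $E \subseteq X$ is $\vec{\Delta}$-independent, $Y \subseteq X \setminus N_{\vec{\Delta}}(E)$, and $\vec{\Lambda}$ extends $\vec{\Delta}$. Thus, if $G$ is the union of the finite sets along a decreasing sequence through $(F,X,\vec{\Delta})$, then $G \setminus F$ is a $\vec{\Delta}$-independent subset of $X$.

The condition \emph{decides} $e$ if one of the following holds:
\begin{itemize}
\item[(i)] $\Phi_e^{F \oplus W}(e)\converge$ with use below $\min X$;
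\item[(ii)] $\Phi_e^{(F \cup E) \oplus W}(e)\diverge$ for all finite $\vec{\Delta}$-independent sets $E \subseteq X$.
\end{itemize}
These force $e \in (G \oplus W)'$ and $e \notin (G \oplus W)'$, respectively. Given codes, $Q$ can tell whether a triple is a condition, whether one condition extends another, and whether (i) or (ii) holds.

\step{Forcing infinity}
Given a condition $(F,X,\vec{\Delta})$, let
\[
B = (A \cap X) \setminus \Bigl( N_\Gamma(F) \cup \bigcup_{\Delta \in \vec{\Delta}} L(\Delta) \Bigr).
\]
By (a), (b) and Lemma~\ref{lem:ideal}, $A \setminus B$ is small. So $B$ is large, and in particular non-empty. Suppose that $E \subseteq B$ is finite and independent for both $\Gamma$ and $\vec{\Delta}$. Since $E$ avoids the sets $L(\Delta)$, we have $N_{\vec{\Delta}}(E) \notin \Uc$. Hence, for each $u$ above $E$,
\begin{equation}\label{eq:ext}
\bigl(F \cup E,\ X \setminus ([0,u] \cup N_{\vec{\Delta}}(E)),\ \vec{\Delta}\bigr) \tag{$\dagger$}
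\end{equation}
is an extension. Taking $E$ to be a singleton enlarges $F$.

\step{Deciding the jump}
Fix $e$. If $\Phi_e^{(F \cup E) \oplus W}(e)\converge$ for some $E$ as above, then \eqref{eq:ext} satisfies (i) for large $u$. Otherwise, the following holds of $(Y,\Lambda) = (B,\Gamma)$:
\begin{quote}
$Y \subseteq X$, $\Lambda \in \Gc$, and $\Phi_e^{(F \cup E) \oplus W}(e)\diverge$ for all finite $E \subseteq Y$ which are independent for both $\Lambda$ and $\vec{\Delta}$.
\end{quote}
This is a $\Pi^0_1$ formula with parameters in $\Sc$. As $B$ is large, it holds of some $Y \in \Uc$ and $\Lambda \in \Sc$. Replacing $X$ by $Y$ and appending $\Lambda$ to $\vec{\Delta}$ gives an extension satisfying (ii).

\step{Construction}
Start with $F = \emptyset$, $X = \NN$ and the empty list. At stage $e$, use $Q$ to search for three successive extensions: one enlarging $F$, one deciding $e$, and one replacing $X$ by whichever of $X \cap S_e$ and $X \setminus S_e$ belongs to $\Uc$. All three exist, so the searches terminate. The resulting set $G$ is an infinite $\Gamma$-independent subset of $A$, it is almost included in each member of $\Uc$, and $(G \oplus W)' \leq_T Q$.
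\end{proof}

\begin{thebibliography}{99}

\bibitem{cjs} P.~A. Cholak, C.~G. Jockusch, Jr. and T.~A. Slaman. On the strength of Ramsey's theorem for pairs. \emph{J. Symbolic Logic} 66 (2001), 1--55.

\bibitem{eh} P.~Erd\H{o}s and A.~Hajnal. On chromatic number of infinite graphs. In \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic Press, 1968, 83--98.

\bibitem{hj} D.~R. Hirschfeldt and C.~G. Jockusch, Jr. On notions of computability-theoretic reduction between $\Pi^1_2$ principles. \emph{J. Math. Log.} 16 (2016), 1650002.

\bibitem{js} C.~G. Jockusch, Jr. and R.~I. Soare. $\Pi^0_1$ classes and degrees of theories. \emph{Trans. Amer. Math. Soc.} 173 (1972), 33--56.

\bibitem{jst} C.~G. Jockusch, Jr. and F.~Stephan. A cohesive set which is not high. \emph{Math. Logic Quart.} 39 (1993), 515--530.

\bibitem{lhp} Q.~Le Hou\'erou and L.~Patey. The reverse mathematics of bounded Ramsey's theorem for pairs. arXiv:2509.03688, 2025.

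\bibitem{mp} B.~Monin and L.~Patey. Partition genericity and pigeonhole basis theorems. arXiv:2204.02705, 2022.

\bibitem{weakness} L.~Patey. The weakness of being cohesive, thin or free in reverse mathematics. \emph{Israel J. Math.} 216 (2016), 905--955.

\bibitem{thesis} L.~Patey. \emph{The reverse mathematics of Ramsey-type theorems}. PhD thesis, Universit\'e Paris Diderot, 2016. arXiv:1601.04428.

\bibitem{ps} L.~Patey and P.~Shafer. Bounded Ramsey's theorem for triples in computability theory. arXiv:2604.02092, 2026.

\bibitem{scott} D.~Scott. Algebras of sets binumerable in complete extensions of arithmetic. In \emph{Proc. Sympos. Pure Math.}, Vol.~V, Amer. Math. Soc., 1962, 117--121.

\bibitem{seetapun} D.~Seetapun and T.~A. Slaman. On the strength of Ramsey's theorem. \emph{Notre Dame J. Formal Logic} 36 (1995), 570--582.

\bibitem{sosoa} S.~G. Simpson. \emph{Subsystems of Second Order Arithmetic}. Second edition, Cambridge University Press, 2009.

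\bibitem{solda} G.~Sold\`a. \emph{Calibrating the complexity of combinatorics: reverse mathematics and Weihrauch degrees of some principles related to Ramsey's theorem}. PhD thesis, University of Leeds, 2021.

\end{thebibliography}

\end{document}
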